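\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\pl}{\mathrm{pl}}

\numberwithin{equation}{section}

\title[Distance distributions]{Links with a common distance distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the distances between the points of a smooth closed space
curve reveal about its link type. A set of links can be represented by curves
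with a common distance distribution, or equivalently a common Brylinski beta
function, if and only if it is finite. In particular, the beta function detects
neither knottedness nor the number of components. The curves are built by tangle
replacement and also share their three-point statistics. The construction
extends to handlebody-links of equal Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{closed curve} is a non-empty, compact, smooth $1$-submanifold of $\R^3$
without boundary, not necessarily connected, and a \emph{link} is an isotopy
class of closed curves. A \emph{body} is a compact $3$-submanifold of $\R^3$ with
smooth boundary. Let $X$ be a closed curve, a closed surface or a body, and let
$\mu$ be its length, area or volume measure. The \emph{distance distribution} and
the \emph{beta function} of $X$ are
\[
F_X(r):=(\mu\times\mu)\{(x,y)\mid \vert x-y\vert\leq r\},\qquad
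B_X(\zeta):=\int_{X\times X}\vert x-y\vert^{\zeta}\,d\mu\, d\mu .
\]
The second integral converges for $\operatorname{Re}\zeta>-\dim X$ and continues
meromorphically to $\mathbb C$. It was introduced for knots by Brylinski
\cite{Bry:99}, and was studied for surfaces by Fuller-Vemuri \cite{FulVem:15} and
for bodies by O'Hara-Solanes \cite{OHaSol:18}. Since
$B_X(\zeta)=\int r^\zeta\,dF_X(r)$, each of $F_X,B_X$ determines the other. They
contain a good deal of geometry: the length, the total squared curvature and the
M\"obius energy of a knot can all be read off from $B_X$. O'Hara \cite{OHa:19}
raises the following identification problem.

\begin{question}\label{ques:informal}
To what extent is $X$ determined by its beta function?
\end{question}

On the positive side, round circles, round $2$-spheres in $\R^3$ and balls are
determined up to congruence \cite{OHa:19}, and so are generic convex polygons
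among convex polygons, by Waksman \cite{Wak:85}. On the negative side,
Mallows-Clark \cite{MalCla:70} give two non-congruent convex polygons with the
same distance distribution, and Caelli \cite{Cae:80} gives a method for producing
such pairs of non-convex plane sets. M\'emoli-Needham \cite{MemNee:22} do the same
for simple closed plane curves, disproving a conjecture of Brinkman-Olver
\cite{BriOlv:12}.

These examples are planar, and they show that the \emph{shape} of $X$ cannot be
recovered. They leave open whether its \emph{topology} can. There is some reason
to hope so: by Freedman-He-Wang \cite{FreHeWan:94}, only finitely many knot types
occur below a given M\"obius energy, so the beta function of a knot determines its
type up to finitely many possibilities. Even connectedness is not evident, however;
O'Hara \cite{OHa:19} remarks that the residues of $B_X$ do not directly show the
number of components. The topological form of Question \ref{ques:informal} is the
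following.

\begin{question}\label{ques:formal}
Which sets of links can be represented by closed curves with one and the same beta
function? In particular, does the beta function detect the unknot, or the number
of components?
\end{question}

We answer Question \ref{ques:formal} completely. The curves we construct agree in
a much stronger sense than having the same beta function.

\begin{definition}\label{def:congruent}
Two compact sets $X,Y\subset\R^3$ are \emph{$k$-congruent} if there are a finite
partition of $X^k$ into Borel sets $Z$ and, for each $Z$, a rotation $\rho_Z$,
acting diagonally on $(\R^3)^k$, such that
\begin{enumerate}[label=(\alph*)]
\item\label{itm:partition} the sets $\rho_Z(Z)$ form a partition of $Y^k$, and
\item\label{itm:germ} if $(x_1,\dots,x_k)\in Z$, then $X$ and $\rho_Z^{-1}(Y)$
coincide near each $x_s$.
\end{enumerate}
They are \emph{triply congruent} if they are $k$-congruent for $k=1,2,3$.
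\end{definition}

If two submanifolds are $k$-congruent, then every $k$-fold integral of a
rotation-invariant function of the points, their tangent spaces and their
curvatures takes the same value on both. In particular, $2$-congruent
submanifolds have the same beta function. Triply congruent closed curves have, in
addition, the same average crossing number, the same integral Menger curvatures
\cite{StrSzuMos:13}, and the same ropelength, as thickness is the infimal
circumradius of three distinct points \cite{GonMad:99}.

\begin{theorem}\label{teo:links}
For a set $\mathcal L$ of links, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{itm:finite} $\mathcal L$ is finite.
\item\label{itm:congruent} The members of $\mathcal L$ can be represented by
closed curves that are pairwise triply congruent.
\item\label{itm:beta} The members of $\mathcal L$ can be represented by closed
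curves with a common beta function.
\end{enumerate}
\end{theorem}

For knots, the implication \ref{itm:beta}$\Rightarrow$\ref{itm:finite} is the
consequence of \cite{Bry:99,FreHeWan:94} mentioned above. The main point is
\ref{itm:finite}$\Rightarrow$\ref{itm:congruent}. We know of no earlier example
of two different knot types with a common beta function.

\begin{corollary}
Every link has a representative with the same beta function as some unknotted
circle. No non-constant link invariant is a function of the beta function.
\end{corollary}

Thus, while the round circle is determined by its beta function, its knot type
cannot be recognized in general.

Our second result concerns bodies and surfaces. A \emph{handlebody-link} is a
non-empty finite union of disjoint handlebodies in $\R^3$, of any genera, taken
up to isotopy. A connected one is a \emph{handlebody-knot}.

\begin{theorem}\label{teo:handlebodies}
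Finitely many handlebody-links can be represented by pairwise triply congruent
bodies if and only if they have the same Euler characteristic. Such bodies have a
common beta function, and so do their boundaries.
\end{theorem}

For instance, any two handlebody-knots of the same genus can be given the same
beta function. So can a solid torus and the disjoint union of a ball and a genus
two handlebody. Hence the beta function of a body, or of a closed surface, does
not determine whether it is connected.

The construction starts from a curve with a rotational symmetry of order $N$, and
replaces tangles in it according to a cyclic sequence of $N$ signs. A triple of
points depends on only three of the signs, whereas the link type can be made to
depend on all of them in any way we like. Decorating a symmetric figure by cyclic
sequences with equal correlations is an old device; see Patterson \cite{Pat:44}
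and \cite{MalCla:70,MemNee:22}. The control over the link type comes from the
commutator trick of Maurer-Rhodes \cite{MauRho:65} and Barrington \cite{Bar:89},
applied to a perfect group of braids. Commutators of pure braids play a similar
role in work of Ohyama \cite{Ohy:90} and Stanford \cite{Sta:96}.

\subsection*{Conventions}
Smooth means $C^\infty$, and links are unoriented. We use cylindrical coordinates
$(\varrho,\theta,z)$ on $\R^3$. Once $N$ is fixed, $R$ denotes the rotation by
$2\pi/N$ about the $z$-axis. The braid group on $n$ strands is $\Br_n$, and its
commutator subgroup $\Br_n'$ consists of the braids of exponent sum zero. For even
$n$, the \emph{plat closure} of a braid joins the endpoints $2i-1$ and $2i$ by a
\emph{cup} at the beginning of the braid and by a \emph{cap} at its end, for
$i=1,\dots,n/2$.

\section{Tangle replacement along a cyclic pattern}\label{sec:replacement}

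A \emph{pattern} of length $N$ is a map $f:\Z_N\rightarrow\{\pm1\}$, and its
\emph{shifts} are the patterns $f^t(i):=f(t+i)$, $t\in\Z_N$.

\subsection{Patterns and congruence}\label{subsec:patterns}
Two patterns $f,g$ \emph{agree to order $k$} if, for any $e_1,\dots,e_k\in\Z_N$,
there is a permutation $t\mapsto t'$ of $\Z_N$ with
\begin{equation}\label{eq:agree}
f(t+e_s)=g(t'+e_s)\quad\text{for all $t\in \Z_N$ and $s=1,\dots,k$.}
\end{equation}
The $e_s$ need not be distinct, so agreement to order $3$ implies agreement to
orders $1$ and $2$.

The next lemma combines two known ideas. Reversing one factor of a product does
not change its autocorrelation (see Rosenblatt-Seymour \cite{RosSey:82}), and a
sequence that changes sign under a half shift has no triple correlation (see
Keleti-Kolountzakis \cite{KelKol:06}).

\begin{lemma}\label{lm:patterns}
For every $m$, there are an even number $N\geq 14$ and patterns $f_1,\dots,f_m$ of
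length $N$ that pairwise agree to order $3$ and whose $mN$ shifts $f_\ell^t$ are
all distinct.
\end{lemma}
\begin{proof}
Choose $a\geq1$ with $2^a\geq m$, and distinct primes $M_1,\dots,M_a\geq7$. Set
$N=2M_1\cdots M_a$, and identify $\Z_N$ with
$\Z_2\times\Z_{M_1}\times\dots\times\Z_{M_a}$. Let $h_j:\Z_{M_j}\rightarrow\{\pm1\}$
equal $-1$ on $\{0,1,3\}$ and $1$ elsewhere. For $\epsilon\in\{\pm1\}^a$, put
\[
f_\epsilon(x_0,x_1,\dots,x_a):=(-1)^{x_0}\prod_{j=1}^a h_j(\epsilon_jx_j).
\]
We show that any $m$ of these $2^a$ patterns will do.

Given $e_1,e_2,e_3\in\Z_N$ and signs $\sigma_1,\sigma_2,\sigma_3$, the number of
$t$ with $f_\epsilon(t+e_s)=\sigma_s$ for all $s$ is
\begin{equation}\label{eq:count}
\frac18\sum_{t\in\Z_N}\prod_{s=1}^3\bigl(1+\sigma_sf_\epsilon(t+e_s)\bigr).
\end{equation}
Expand the product. The terms with one or three factors $f_\epsilon$ change sign
when $1$ is added to $t_0$, so their sums over $t$ vanish. The terms with two
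factors give, up to sign, sums of the form
\[
\sum_{t}f_\epsilon(t)f_\epsilon(t+d)=2(-1)^{d_0}\prod_{j=1}^aA_j(\epsilon_jd_j),
\qquad A_j(y):=\sum_{x}h_j(x)h_j(x+y).
\]
Each $A_j$ is an even function. Therefore \eqref{eq:count} does not depend on
$\epsilon$, and the patterns agree to order $3$.

Now suppose $f_\epsilon^t=f_{\epsilon'}$. Varying only the $j$-th coordinate, we
get $h_j(\epsilon_j(x+t_j))=\pm h_j(\epsilon_j'x)$ for all $x$, with a constant
sign. The sign is $+$, because $h_j$ takes the value $-1$ three times and the
value $1$ at least four times. Hence
$\epsilon_j\{0,1,3\}-t_j=\epsilon_j'\{0,1,3\}$ in $\Z_{M_j}$. The cyclic sequence
of gaps of $\{0,1,3\}$ is $(1,2,M_j-3)$, and that of $-\{0,1,3\}$ is
$(2,1,M_j-3)$. The three entries are distinct, so $\epsilon_j=\epsilon_j'$ and
$t_j=0$. As this holds for every $j\geq1$, we also have $t_0=0$.
\end{proof}

We next turn patterns into subsets of $\R^3$. A \emph{replacement scheme} consists
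of
\begin{itemize}
\item a compact $R$-invariant set $X_0$;
\item open sets $U_1,\dots,U_q$ such that the $qN$ sets $R^tU_j$ are pairwise
disjoint;
\item for each $j$, an index $i_j\in\Z_N$ and two relatively closed subsets
$D_j(1),D_j(-1)$ of $U_j$ that coincide with $X_0\cap U_j$ outside a compact
subset of $U_j$.
\end{itemize}
Given a pattern $f$, let $X(f)$ be the set obtained from $X_0$ by replacing
$X_0\cap R^tU_j$ with $R^tD_j(f(t+i_j))$, for all $t$ and $j$.

\begin{lemma}\label{lm:replacement}
If $f,g$ agree to order $k$, then $X(f),X(g)$ are $k$-congruent.
\end{lemma}
\begin{proof}
Let $E$ be the complement of the union of the $R^tU_j$. It is $R$-invariant, and
near each of its points, both $X(f)$ and $X(g)$ coincide with $X_0$. The sets $E$
and $R^tU_j$ partition $\R^3$, so their $k$-fold products partition $(\R^3)^k$. On
$X(f)^k\cap E^k=X(g)^k\cap E^k$, we use the identity rotation.

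The remaining products are permuted freely by the powers of $R$. Take one product
$P=P_1\times\dots\times P_k$ from each orbit. Set $e_s:=a+i_j$ if $P_s=R^aU_j$,
and $e_s:=0$ if $P_s=E$. For $t\in\Z_N$, we have
\[
R^{-t}X(f)\cap P_s=
\begin{cases}
R^aD_j(f(t+e_s)) & \text{if } P_s=R^aU_j,\\
X_0\cap E & \text{if } P_s=E,
\end{cases}
\]
and similarly for $g$. Choose $t\mapsto t'$ as in \eqref{eq:agree}. Then
$R^{t'-t}$ carries $X(f)^k\cap R^tP$ onto $X(g)^k\cap R^{t'}P$. This gives
condition \ref{itm:partition} of Definition \ref{def:congruent}. Condition
\ref{itm:germ} holds because the $U_j$ are open, and because $X(f),X(g)$ coincide
with the invariant set $X_0$ near $E$.
\end{proof}

\subsection{Braid programs}\label{subsec:programs}
A \emph{program} over a group $G$ is a finite sequence $(i_j,b_j)$, $j=1,\dots,q$,
where $i_j\in\Z_N$ and $b_j:\{\pm1\}\rightarrow G$. Its \emph{value} at a pattern
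$f$ is
\[
b_1(f(i_1))\,b_2(f(i_2))\cdots b_q(f(i_q))\in G.
\]
The following is the argument of \cite{MauRho:65,Bar:89}. We include it because
our group is infinite.

\begin{lemma}\label{lm:program}
If $G$ is perfect, then every map $\Phi$ from the set of patterns of length $N$ to
$G$ is the value of a program.
\end{lemma}
\begin{proof}
The values of programs form a group $\mathcal P$ under pointwise multiplication:
programs can be concatenated, and a program is inverted by reversing it and
inverting its entries.

Fix a pattern $g$. For non-empty $I\subset\Z_N$ and $\alpha\in G$, let
$\delta_{I,\alpha}$ be the map that sends $f$ to $\alpha$ if $f=g$ on $I$, and to
$1$ otherwise. If $\vert I\vert=1$, it is the value of a program with $q=1$.
Moreover,
\[
[\delta_{I,\alpha},\delta_{I',\alpha'}]=\delta_{I\cup I',[\alpha,\alpha']},\qquad
\delta_{I,\alpha}\,\delta_{I,\alpha'}=\delta_{I,\alpha\alpha'} .
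\]
Every element of $G$ is a product of commutators, so induction on $\vert I\vert$
shows that $\delta_{I,\alpha}\in\mathcal P$ for all $I$ and $\alpha$. Taking
$I=\Z_N$, we see that $\mathcal P$ contains every map supported on a single
pattern. The map $\Phi$ is a finite product of such maps.
\end{proof}

\begin{lemma}[{Gorin-Lin \cite{GorLin:69}}]\label{lm:perfect}
The group $\Br_n'$ is perfect for $n\geq5$.
\end{lemma}

\subsection{The frame}\label{subsec:frame}
Let $N\geq 14$, let $p\geq2$ be even, and set $n:=pN$. For $i=1,\dots,n$, the
\emph{$i$-th circle} is $\{\varrho=1+i,\ z=0\}$. Consider the open \emph{boxes}
\[
W_0:=\{1<\varrho<n+2,\ 0<\theta<\pi/N,\ \vert z\vert<1\},\qquad W_t:=R^tW_0 .
\]
A braid in a box is read in the direction of increasing $\theta$, and it follows
the $n$ circles near the two end faces of the box.

Between $W_0$ and $W_1$ lies the wedge $\pi/N\leq\theta\leq2\pi/N$. The $n$
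circles meet the half-plane $\theta=\pi/N$ at the \emph{entry points} and the
half-plane $\theta=2\pi/N$ at the \emph{exit points}, both numbered from the
inside. The \emph{connector} $C_0$ is a union of disjoint smooth arcs in this
wedge. The arcs lie in the plane $z=0$ and follow the circles near their ends.
They are
\begin{enumerate}[label=(\alph*)]
\item\label{itm:through} $n-p$ arcs, on which $\theta$ is increasing, that join
entry point $i$ to exit point $i+p$, for $i\leq n-p$;
\item\label{itm:caps} $p/2$ caps that join the entry points $n-p+1,\dots,n$ in
consecutive pairs;
\item\label{itm:cups} $p/2$ cups that join the exit points $1,\dots,p$ in
consecutive pairs.
\end{enumerate}
On each cap and cup, $\theta$ has a single critical point. Set $C_t:=R^tC_0$. The
union of the $C_t$ is the \emph{frame}. Given $\beta\in\Br_n$, let $\Gamma(\beta)$
be the union of the frame, the braid $\beta$ in $W_0$, and the arcs of the $n$
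circles in all other boxes. We draw the trivial braid along the circles, so that
$\Gamma(1)$ is $R$-invariant.

\begin{lemma}\label{lm:plat}
The closed curve $\Gamma(\beta)$ is isotopic to the plat closure of $\beta$.
\end{lemma}
\begin{proof}
Follow a strand that leaves $W_0$ in position $i$. Its position grows by $p$ in
each connector, until it is among the outermost $p$ and the strand is capped.
Since $n=pN$, this happens in one of $C_0,\dots,C_{N-1}$, before the strand can
return to $W_0$. Since $p$ is even, the strands leaving in positions $2i-1$ and
$2i$ stay adjacent and are joined by the same cap. They bound a strip in the plane
$z=0$ whose interior misses $\Gamma(\beta)$, and we retract the cap along this
strip to a small cap just after $W_0$.

A strand that starts at a cup of $C_t$ enters each later connector $C_{t'}$,
$t'\leq N-1$, in a position at most $(t'-t)p\leq n-p$. It is therefore not capped,
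and it reaches $W_0$. As before, we retract each cup along a strip to a small cup
just before $W_0$. The result is the plat closure of $\beta$.
\end{proof}

\begin{lemma}\label{lm:assembly}
Let $f_1,\dots,f_m$ be patterns of length $N$ whose $mN$ shifts are distinct, and
let $\beta_1,\dots,\beta_m\in\Br_n'$. There is a replacement scheme with
$X_0=\Gamma(1)$, in which every $D_j(\pm1)$ is a smooth braid, such that
$X(f_\ell)$ is isotopic to $\Gamma(\beta_\ell)$ for each $\ell$.
\end{lemma}
\begin{proof}
Define $\Phi(f_\ell):=\beta_\ell$, and $\Phi(f):=1$ for every other pattern $f$.
By Lemmas \ref{lm:program} and \ref{lm:perfect}, $\Phi$ is the value of a program
$(i_j,b_j)$, $j=1,\dots,q$, over $\Br_n'$. Cut $W_0$ by half-planes
$\theta=\mathrm{const}$ into open boxes $U_1,\dots,U_q$, in order of increasing
$\theta$. Let $D_j(\pm1)\subset U_j$ be a smooth braid that represents $b_j(\pm1)$
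and follows the circles outside a compact subset of $U_j$. Together with the
indices $i_j$, this is a replacement scheme.

The set $X(f)$ is the union of the frame and one braid in each box. The braid in
$W_t$ is
\[
b_1(f(t+i_1))\cdots b_q(f(t+i_q))=\Phi(f^t).
\]
For $f=f_\ell$, this is $\beta_\ell$ if $t=0$. If $t\neq0$, it is trivial, because
$f_\ell^t$ is none of $f_1,\dots,f_m$. Straightening the trivial braids inside
their boxes takes $X(f_\ell)$ to $\Gamma(\beta_\ell)$.
\end{proof}

\subsection{Finiteness}\label{subsec:finiteness}
Recall that the M\"obius energy of a connected closed curve $K$ with intrinsic
distance $d_K$ is
\[
E(K):=\int_{K\times K}\left(\frac1{\vert x-y\vert^2}-\frac1{d_K(x,y)^2}\right)dx\,dy .
\]
Its integrand is non-negative.

\begin{lemma}[{Brylinski \cite{Bry:99}; see also \cite{OHa:19}}]\label{lm:residues}
Let $X$ be a closed curve with components $K_1,\dots,K_a$ and curvature $\kappa$.
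The residues of $B_X$ at $-1$ and $-3$ are non-zero universal multiples of the
length of $X$ and of $\int_X\kappa^2$, respectively, and
\begin{equation}\label{eq:energy}
B_X(-2)+4a=\sum_{i}E(K_i)+\sum_{i\neq j}\int_{K_i\times K_j}
\frac{dx\,dy}{\vert x-y\vert^2}.
\end{equation}
\end{lemma}

Brylinski treats the case $a=1$. The general case follows at once, since the
integrals over $K_i\times K_j$, $i\neq j$, are entire functions of $\zeta$.

\begin{lemma}\label{lm:finiteness}
Closed curves with a given beta function represent only finitely many links.
\end{lemma}
\begin{proof}
Suppose $X_1,X_2,\dots$ are pairwise non-isotopic and have the same beta function.
By Lemma \ref{lm:residues}, they have the same length $L$ and the same total
squared curvature $Q$. They also have the same diameter, which is determined by
the distance distribution. After translating them, we may assume they lie in a
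fixed ball.

If a component $K$ has length $\lambda$, then Fenchel's theorem and the
Cauchy-Schwarz inequality give
$4\pi^2\leq(\int_K\kappa)^2\leq\lambda Q$. Thus $\lambda\in[4\pi^2/Q,L]$, and the
number of components is bounded. Passing to a subsequence, we may assume it is a
constant $a$. Let $S$ be the disjoint union of $a$ copies of $\R/\Z$, and let
$\gamma_\nu:S\rightarrow X_\nu$ be a parametrization with constant speed on each
copy. Then $\int_S\vert\gamma_\nu''\vert^2\leq L^3Q$, so the derivatives
$\gamma_\nu'$ are equicontinuous. A subsequence therefore converges in $C^1$ to an
immersion $\gamma$.

\textbf{Case $1$: $\gamma$ is injective.} Then $\gamma$ has a convex neighborhood
in $C^1(S,\R^3)$ that consists of embeddings. The $\gamma_\nu$ in this
neighborhood are all isotopic, a contradiction.

\textbf{Case $2$: $\gamma(s_0)=\gamma(t_0)$ with $s_0\neq t_0$.} Choose disjoint
closed intervals $I,J\subset S$ around $s_0,t_0$. If they lie on the same circle,
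the intrinsic distance between $\gamma_\nu(I)$ and $\gamma_\nu(J)$ is bounded
below, independently of $\nu$. All integrands in \eqref{eq:energy} are
non-negative, its left side does not depend on $\nu$, and the speeds are bounded
below. Hence the integrals
\[
\int_{I\times J}\frac{ds\,dt}{\vert\gamma_\nu(s)-\gamma_\nu(t)\vert^2}
\]
are bounded. By Fatou's lemma, the corresponding integral for $\gamma$ is finite.
But $\vert\gamma(s)-\gamma(t)\vert\leq L(\vert s-s_0\vert+\vert t-t_0\vert)$, so
that integral diverges, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}
\begin{proof}[Proof of Theorem \ref{teo:links}]
The implication \ref{itm:congruent}$\Rightarrow$\ref{itm:beta} follows from
Definition \ref{def:congruent}, and \ref{itm:beta}$\Rightarrow$\ref{itm:finite} is
Lemma \ref{lm:finiteness}.

\ref{itm:finite}$\Rightarrow$\ref{itm:congruent}: Let
$\mathcal L=\{L_1,\dots,L_m\}$, and take $N$ and $f_1,\dots,f_m$ from Lemma
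\ref{lm:patterns}. Every link is the plat closure of a braid, and adding a zigzag
to a strand raises the number of strands by two. We can therefore choose an even
$p$ such that each $L_\ell$ is the plat closure of a braid $\beta_\ell$ on $n=pN$
strands. Turning a cap over changes the exponent sum by $\pm1$ and does not change
the link, so we may assume $\beta_\ell\in\Br_n'$.

Apply Lemma \ref{lm:assembly}. Each $X(f_\ell)$ is a smooth closed curve, and it
represents $L_\ell$ by Lemma \ref{lm:plat}. The patterns $f_\ell$ pairwise agree
to order $3$, so the curves are pairwise triply congruent by Lemma
\ref{lm:replacement}.
\end{proof}

\subsection{Extension to handlebody-links}\label{subsec:extension}
To treat handlebody-links, we add vertices to the frame. An orbit of $N$ vertices
changes the Euler characteristic by too much for us to reach every value, so we
place some of the vertices on the axis of rotation.

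Let $r,u\geq0$ and $c\geq1$ be integers such that $p:=r+u+2c$ is even, and set
$n:=pN$. Keep parts \ref{itm:through} and \ref{itm:caps} of the connector $C_0$,
and replace part \ref{itm:cups} by the following smooth arcs, disjoint from one
another and from the rest of $C_0$.
\begin{itemize}
\item There are $r$ \emph{spokes}. The $j$-th spoke starts at the point
$v_j:=(0,0,j)$ of the axis and runs radially, inside the wedge, to $\varrho=1/2$.
It then stays in $\varrho>1/2$, with $\theta$ increasing, and ends at exit point
$j$. It meets the plane $z=0$ only in a terminal arc of the $j$-th circle.
\item There are $u$ \emph{stubs}. These are short arcs of the circles that start
at a free end and finish at the exit points $r+1,\dots,r+u$.
\item There are $c$ cups in the plane $z=0$, which join the exit points
$r+u+1,\dots,p$ in consecutive pairs.
\end{itemize}
Define $\Gamma(\beta)$ as before. It is now a graph with $r$ vertices
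$v_1,\dots,v_r$ of valence $N$ and with $uN$ free ends, and $\Gamma(1)$ is again
$R$-invariant. Lemma \ref{lm:assembly} holds for this frame, with the same proof.

For $\alpha\in\Br_n$, let $\pl(\alpha)$ be the following graph. Place $r$ stars
with $N$ legs each, $uN$ stubs and $cN$ cups side by side, attach $\alpha$ to
their $n$ endpoints, and close it up with $n/2$ caps as in a plat.

\begin{lemma}\label{lm:graph_plat}
There is a braid $\omega\in\Br_n$, depending only on the frame, such that
$\Gamma(\beta)$ is isotopic to $\pl(\omega\beta)$ for every $\beta$.
\end{lemma}
\begin{proof}
Retract all caps to just after $W_0$, as in the proof of Lemma \ref{lm:plat}. The
strips used there miss the spokes. Afterwards, for some $\theta_0$ slightly larger
than $\pi/N$, the closed half-plane $H=\{\theta=\theta_0\}$ meets the graph only
at $v_1,\dots,v_r$. We use $\theta\in(\theta_0,\theta_0+2\pi)$ as a height
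function on $\R^3-H$. The box $W_0$ and the caps are then at the top.

The disk $\{z=j,\ \varrho\leq1/2\}$ meets the graph in a star with center $v_j$.
Isotope this star within the disk, fixing its boundary points, so that it misses
$H$ and $\theta$ increases along each leg away from the center. The graph now lies
in $\R^3-H$. Below $W_0$, the height has no local maximum on the graph, and its
local minima are the centers of the stars, the free ends and the bottoms of the
cups. Pull these minima down to a common level, along disjoint descending arcs,
and arrange them side by side. The strands between that level and $W_0$ form a
braid $\omega$. None of these isotopies depends on $\beta$.
\end{proof}

\begin{lemma}\label{lm:normal_form}
Let $V_1,\dots,V_m$ be handlebody-links with the same Euler characteristic $\chi$,
and let $N\geq14$. There are $r,u,c$ as above with the following property: for
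every $\ell$ and every integer $w$, $V_\ell$ is isotopic to a regular neighborhood
of $\pl(\alpha)$ for some $\alpha\in\Br_n$ of exponent sum $w$.
\end{lemma}
\begin{proof}
Choose a spine of each $V_\ell$ whose components are arcs, circles or trivalent
graphs. Choose $r\equiv\chi\pmod N$ so large that no spine has more than $r$
trivalent vertices and that
\[
u:=r+2(\chi-r)/N\geq0 .
\]
Note that $r+u$ is even. Attaching a short edge with a free end to a spine gives
another spine of the same handlebody-link. Attach such edges at the trivalent
vertices and at further points of the edges, until the spine has exactly $r$
vertices of valence $N$ and all its other vertices are free ends. If there are $e$
free ends, then $\chi=r+e-(rN+e)/2$. Therefore $e=2\chi+r(N-2)=uN$.

Isotope the spine so that a height function is Morse on its edges and circles, and
so that all edges at each vertex, free ends included, point upward. Pull the
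vertices and the minima down to a common level, and pull the maxima up to a common
level. The spine then consists of $r$ stars, $uN$ stubs and some number $c_\ell$
of cups, which we arrange side by side in this order, followed by a braid and by
caps. A zigzag raises $c_\ell$ by one, so we may assume $c_\ell=cN$ for all
$\ell$, with a common $c\geq1$. The spine now has the form $\pl(\alpha)$, and
turning a cap over repeatedly gives $\alpha$ any exponent sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:handlebodies}]
Suppose two bodies $X,Y$ are $k$-congruent. By condition \ref{itm:germ} of
Definition \ref{def:congruent}, the rotations $\rho_Z$ take boundary points to
boundary points and interior points to interior points. Hence $\partial X$ and
$\partial Y$ are $k$-congruent too. For $k=2$, this gives the last assertion of
the theorem. For $k=1$, it shows that $\partial X$ and $\partial Y$ have the same
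total Gaussian curvature. By the Gauss-Bonnet theorem,
$\chi(X)=\frac12\chi(\partial X)=\frac12\chi(\partial Y)=\chi(Y)$.

Conversely, let $V_1,\dots,V_m$ have the same Euler characteristic. Take $N$ and
$f_1,\dots,f_m$ from Lemma \ref{lm:patterns}, then $r,u,c$ from Lemma
\ref{lm:normal_form}, and then $\omega$ from Lemma \ref{lm:graph_plat}. Choose
braids $\alpha_\ell$ with the same exponent sum as $\omega$ such that
$\pl(\alpha_\ell)$ is a spine of $V_\ell$, up to isotopy. Then
$\beta_\ell:=\omega^{-1}\alpha_\ell$ lies in $\Br_n'$. Lemma \ref{lm:assembly}
gives a replacement scheme in which $X(f_\ell)$ is isotopic to
$\Gamma(\beta_\ell)$, and hence to $\pl(\alpha_\ell)$.

It remains to thicken the scheme. For small $\varepsilon>0$, take the union of the
$\varepsilon$-neighborhood of $\Gamma(1)$ and small round balls centered at its
vertices, and smooth it $R$-equivariantly near the vertices. This is an
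$R$-invariant body $\widehat X_0$. Let $\widehat D_j(\pm1)\subset U_j$ be the
$\varepsilon$-tube around the braid $D_j(\pm1)$. There are only finitely many
braids, so for small $\varepsilon$ these tubes are embedded and coincide with
$\widehat X_0$ outside a compact subset of $U_j$. We obtain a replacement scheme
in which $\widehat X(f)$ is a body and a regular neighborhood of $X(f)$. Thus
$\widehat X(f_\ell)$ represents $V_\ell$, and these bodies are pairwise triply
congruent by Lemma \ref{lm:replacement}.
\end{proof}

\begin{remark}
The number three enters only through Lemma \ref{lm:patterns}, and we do not know
whether any two links have $4$-congruent representatives. Also, the ``only if''
part of Theorem \ref{teo:handlebodies} uses congruence. We do not know whether
the beta function alone determines the Euler characteristic of a body.
\end{remark}

\end{document}
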